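# Non-equilibrium regimes of an ultra-cold atomic mixture at arbitrarily long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Bose gases coupled by spin-changing collisions, for which a metastable, an unstable and a relaxing regime have been observed and interpreted with classical effective potentials. For the underlying quantum Hamiltonian we prove that every level spacing is at least $\kappa\|\nu\|$. Here $\|\nu\|$ is the distance of an explicit detuning parameter from the integers, and $\kappa$ does not depend on the atom numbers. It follows that the metastable state survives for all times, up to an exponentially small probability, unless $\nu$ is exponentially close to an integer. We also derive the infinite-time distribution of the spin imbalance in all three regimes.

---

*Introduction.* Ultra-cold gases give controlled access to many-body states far from equilibrium, including metastable states of the kind that appear in false vacuum decay [1]. A classical barrier alone does not protect such a state. In a symmetric Josephson junction, tunneling destroys self-trapping at every finite atom number [2,3]. General rigorous theories of metastability guarantee lifetimes that are long but finite [4].

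Mixtures with heteronuclear spin-changing collisions [5] realize a building block of a U(1) lattice gauge theory [6]. In a mixture of $^{23}$Na and $^7$Li, Hegde *et al.* [7] found metastable, unstable and relaxing dynamics, depending on the initial sodium imbalance. They explained this with a quartic mean-field potential [8], valid at early times, and with damped truncated Wigner simulations shown up to 150 ms. Neither method includes tunneling, so it remained open whether the regimes survive the quantum evolution.

The answer depends on near-degeneracies between levels on opposite sides of the barrier. The general spacing bound for tridiagonal Hamiltonians is exponentially small in the system size [9], which is too weak here. The closest results concern a driven Kerr oscillator [10] and two linearly coupled Kerr oscillators [11]. There, a symmetry of the perturbation series places all resonances at integer detunings. These works do not cover spin exchange between two species, and they give no spacing bound at finite coupling.

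In this work, we prove such a bound for the mixture. It is non-perturbative, applies to the whole spectrum, and is uniform in the atom numbers. We use it to extend the classification of Ref. [7] to the exact quantum evolution at all times. Our results concern the isolated spin system, without the phenomenological friction of Ref. [7]. All proofs are given in the Supplemental Material (SM).

*Spin model and initial state.* We consider the Hamiltonian of Ref. [7],

$$\hat H=\chi \hat L_{\mathrm{Na},z}^2+\Delta \hat L_{\mathrm{Li},z}+\lambda\big(\hat L_{\mathrm{Na},+}\hat L_{\mathrm{Li},-}+h.c.\big),\tag{1}$$

with $\hbar=1$ and $\chi>2\lambda>0$. Initially, all $N$ lithium atoms are in $m_F=1$, while $K$ sodium atoms are in $m_F=0$ and $J$ are in $m_F=1$. These numbers fix a sector of the conserved charges. For a coherent sodium state or fluctuating atom numbers, lithium populations are weighted averages over sectors. We take $K\ge N$, since the other case follows by exchanging $K$ and $N$.

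Let $|n\rangle$ be the state with $n$ lithium atoms in $m_F=0$, so that the imbalance is $\eta=n/N$ and the initial state is $|0\rangle$. Up to a constant, $\hat H$ is tridiagonal with entries

$$\epsilon_n=\langle n|\hat H|n\rangle=\chi n^2-Dn,\qquad v_n=\langle n|\hat H|n-1\rangle=\lambda\sqrt{n(N+1-n)(K+1-n)(J+n)},\tag{2}$$

where $D=\chi(K-J)-\Delta$. We write $P_t$ for probabilities at time $t$.

*Level repulsion.* The spectrum is controlled by a single renormalized detuning,

$$\nu=\frac{D-\lambda q\,(N+K-J)}{\Omega},\qquad \Omega=\sqrt{\chi^2-4\lambda^2},\qquad q=\frac{\chi-\Omega}{2\lambda}.\tag{3}$$

We assume throughout that

$$N-J-1<\nu<K+1,\tag{4}$$

which holds with a wide margin around the observed transition. Our main result is that any two levels obey

$$\boxed{\,|E_i-E_{i'}|\ \ge\ \kappa\,\|\nu\|,\qquad \kappa=\frac{\pi^2\lambda}{4q\,\mathcal K(q)\,\mathcal K(\sqrt{1-q^2})}\,}\tag{5}$$

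where $\mathcal K$ is the complete elliptic integral of the first kind, as a function of the modulus. For $\lambda\ll\chi$, one has $\kappa\simeq\pi\chi/[2\ln(4\chi/\lambda)]$.

Thus, however many atoms take part, exponentially close levels can occur only when $\nu$ is exponentially close to an integer. The proof represents eigenstates by polynomials, as is standard for quasi-exactly solvable spin models [12]. From two neighboring eigenstates we build a differential whose residues are fixed by $\nu$. A length–area argument of the type used in conformal mapping [13] then bounds the spacing.

*Stability at all times.* Choose an energy $E_*$, rates $s,s'>0$, and integers $0\le n_0\le n_1<n_2-1<N$ such that

$$\begin{aligned}\epsilon_n-E_*&\ge v_ne^{-s}+v_{n+1}e^{s}&&\text{for }0\le n<n_0,\\ E_*-\epsilon_n&\ge v_ne^{-s'}+v_{n+1}e^{s'}&&\text{for }n_1<n<n_2.\end{aligned}\tag{6}$$

The first line suppresses energies below $E_*$ in the initial state. The second says that all higher energies face a barrier between $n_1$ and $n_2$. With Eq. (5), we obtain

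$$\sup_t\sqrt{P_t(n\ge n_2)}\ \le\ e^{-sn_0}+\frac{(N+1)\,v_{n_1+1}}{\kappa\|\nu\|}\,e^{-s'(n_2-n_1-1)}.\tag{7}$$

This bound involves no large-$N$ limit and no restriction on time.

The integers must be excluded. If $\nu\in\{1,\dots,N\}$ is held fixed and $\lambda\to0$, the initial state tunnels completely to $|\nu\rangle$ (SM). This is the two-species counterpart of the multi-photon resonances of Refs. [10,11].

*The three regimes at late times.* We now let $N\to\infty$ with $\chi$, $\lambda$, $k=K/N$ and $j=J/N>0$ fixed, and with $D/N\to\delta$. Define

$$\epsilon(\eta)=\chi\eta^2-\delta\eta,\qquad v(\eta)=\lambda\sqrt{\eta(1-\eta)(k-\eta)(j+\eta)},\qquad Q=\epsilon^2-4v^2.\tag{8}$$

Up to scale and an additive constant, $Q$ is the effective potential of Refs. [7,8]. It develops a barrier at

$$\delta_c=\min_{0<\eta\le1}\big[\chi\eta+2v(\eta)/\eta\big].\tag{9}$$

We assume $\delta_c<\chi$, as in the experiment, and denote the minimizer by $\eta_c$. Let $\bar P$ be the distribution of $\eta$ averaged over infinite time, *before* the limit $N\to\infty$ is taken. Limits of distributions are understood weakly.

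(i) *Metastable regime, $\delta_c<\delta<\chi$.* Here $Q$ has zeros $0<\eta_1<\eta_2<\eta_3<1$. For every $\eta'>\eta_1$ there are constants $C,c>0$ such that

$$\sup_tP_t(\eta\ge\eta')\le Ce^{-cN}/\|\nu\|^2.\tag{10}$$

If $\ln\|\nu\|=o(N)$, then $\bar P$ converges to the density proportional to $1/\sqrt{-Q}$ on $(0,\eta_1)$. The second well $(\eta_2,\eta_3)$ stays empty.

(ii) *Instability range, $D=N\delta_c+y\,v_1/(N\eta_c)$ with $y$ fixed.* The distribution $\bar P$ concentrates at $\eta_c$. If $\|\nu\|$ is bounded below by a power of $1/N$, then

$$\limsup_{N\to\infty}\,\sup_tP_t(\eta\ge\eta_c)\le\Phi(-y),\qquad \lim_{N\to\infty}\bar P(\eta\ge\eta_c)=\tfrac12\Phi(-y),\tag{11}$$

where $\Phi$ is the standard normal distribution function. Quantum fluctuations therefore give the transition a relative width of order $N^{-1/2}$ and a shape with no free parameter.

(iii) *Relaxing regime, $\delta<\delta_c$.* Now $Q$ has a single zero $\eta_3$ in $(0,1]$. For any $\nu$, the distribution $\bar P$ converges to the density proportional to $1/\sqrt{-Q}$ on $(0,\eta_3)$.

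These limits determine the late-time mean and fluctuations of the imbalance. The densities are those expected from classical phase-space mixing [15], and concentration at a saddle is known for Schrödinger operators [16]. The new statements are that the classical separation of the wells persists for all quantum times, and the resulting crossover (11).

*Application to the Na–Li mixture.* We use the fitted couplings and mean atom numbers of Ref. [7] (SM). They give $\kappa\approx0.2\chi$, and Eq. (9) places the transition at a sodium imbalance $\bar\eta_{\rm Na}\approx0.19$. The observed value is about $0.2$. Since the couplings were fitted to the same data, this is only a consistency check.

For the metastable example $\bar\eta_{\rm Na}=0.15$ of Ref. [7], Eq. (7) yields

$$P_t(\eta\ge0.07)<10^{-17}\quad\text{for all }t,\qquad\text{provided }\|\nu\|>10^{-69}.\tag{12}$$

This refers to the sector with the mean atom numbers. The fits do not determine $\nu$ modulo one, but the excluded fraction of detunings is negligible. Decay of this state in an experiment would therefore signal physics beyond Eq. (1).

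*Conclusion.* We proved a level repulsion bound for two condensates with spin exchange that is independent of the atom numbers. It shows that the metastable regime is permanent outside exponentially narrow resonances, and it completes the infinite-time classification away from them.

Three questions remain open. We established complete resonant transfer only at weak coupling. We did not derive the transient peak of fluctuations seen at 30 ms. Finally, the approach to canonical equilibrium reported in Ref. [7] involves the spatial modes, and lifetimes in the presence of such a bath require open-system methods [17].

---

## Supplemental Material

### Polynomial representation

In this section, we rewrite the eigenvalue problem as a differential equation. We use a standard fact about real tridiagonal matrices with positive off-diagonal entries. Their eigenvalues are real and simple, the end components of each eigenvector are nonzero, and the ratio of these components alternates in sign from one level to the next.

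Map $|n\rangle$ to $z^n/\sqrt{n!\,(N-n)!\,(K-n)!\,(J+n)!}$. Then $\hat H$ acts on polynomials of degree at most $N$ as

$$\mathcal Hz^n=\epsilon_nz^n+\lambda(N-n)(K-n)z^{n+1}+\lambda n(J+n)z^{n-1}.$$

This is the Heun operator $\mathcal H=p\,\partial_z^2+r\,\partial_z+\lambda NKz$, with

$$p=z(\lambda z^2+\chi z+\lambda)=\lambda z(z+q)(z+1/q),$$

$$r=-\lambda(N+K-1)z^2+(\chi-D)z+\lambda(J+1).$$

Using $\chi=\lambda(q+1/q)$ and $\Omega=\lambda(1/q-q)$, we find

$$\frac rp=\frac{J+1}{z}-\frac{J+\nu}{z+q}+\frac{\nu-N-K}{z+1/q}.\tag{S1}$$

Every eigenpolynomial is real up to a constant factor and has degree exactly $N$.

Next, consider the basis $h_m=(z+q)^m(z+1/q)^{N-m}$, $0\le m\le N$. The rational function $\mathcal Hh_m/h_m$ is bounded at infinity. Its only possible poles are simple and lie at $-q$ and $-1/q$. Hence

$$\mathcal Hh_m=A_mh_{m-1}+B_mh_m+C_mh_{m+1}$$

with real $B_m$. Comparing the residues at the two poles gives

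$$A_m=\lambda q\,m\,(J+\nu+1-m),\qquad C_m=\frac\lambda q(N-m)(K+1+m-\nu).$$

By Eq. (4), $A_1,\dots,A_N$ and $C_0,\dots,C_{N-1}$ are positive, so the standard fact applies in this basis too. For an eigenpolynomial $\psi=\sum_mx_mh_m$, we have

$$\psi(-q)=(1/q-q)^Nx_0,\qquad \psi(-1/q)=(q-1/q)^Nx_N.$$

Both values are therefore nonzero, and *the sign of $\psi(-q)/\psi(-1/q)$ alternates from one level to the next.*

### Level spacing

To prove Eq. (5), it suffices to consider neighboring levels $E$ and $\tilde E$. Let $\psi$ and $\tilde\psi$ be their real eigenpolynomials, and set $f=\psi/\tilde\psi$ and $W=\psi'\tilde\psi-\psi\tilde\psi'$. The eigenvalue equations give

$$pW'+rW=(E-\tilde E)\,\psi\tilde\psi.\tag{S2}$$

Since $f'/f=W/(\psi\tilde\psi)$, we obtain two expressions for one rational differential,

$$\alpha=\Big(\frac{W'}W+\frac rp\Big)dz=\frac{(E-\tilde E)\,dz}{p\,f'/f}.\tag{S3}$$

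By the first expression and Eq. (S1), the residue of $\alpha$ is congruent modulo integers to $-\nu$ at $z=-q$ and to $+\nu$ at $z=-1/q$. All other residues, including the one at infinity, are integers.

By the second expression, $\alpha$ is regular at the zeros and poles of $f$. Indeed, $f/f'$ vanishes at such points and the zeros of $p$ are simple. The point at infinity is neither a zero nor a pole of $f$.

For $0<\vartheta<\pi$, define the following subset of the Riemann sphere:

$$U_\vartheta=\{z:\ f(z)\ne\infty,\ \operatorname{Im}[e^{-i\vartheta}f(z)]>0\}.$$

Its boundary is a finite union of analytic arcs. The previous section shows that $f(-q)$ and $f(-1/q)$ are real and of opposite sign. Thus $U_\vartheta$ contains exactly one of the points $-q$ and $-1/q$.

Each pole of $\alpha$ lies on $\partial U_\vartheta$ for at most one $\vartheta$. For all other angles, the residue theorem gives

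$$2\pi\|\nu\|\le\Big|\oint_{\partial U_\vartheta}\alpha\Big|\le|E-\tilde E|\int_{\partial U_\vartheta}\frac{|dz|}{|p|\,|f'/f|}.\tag{S4}$$

The curves $\partial U_\vartheta$ are the level sets of $\arg f$ modulo $\pi$, and $|\nabla\arg f|=|f'/f|$. When we integrate Eq. (S4) over $\vartheta$, the coarea formula therefore removes all dependence on the eigenstates:

$$2\pi^2\|\nu\|\le|E-\tilde E|\;\mathcal A,\qquad \mathcal A=\int_{\mathbb C}\frac{d^2z}{|p(z)|}.\tag{S5}$$

The Schwarz–Christoffel map $\int dz/\sqrt p$ sends the upper half-plane onto a rectangle with sides

$$\int_{-q}^0\frac{dz}{\sqrt{|p|}}=2\sqrt{\frac q\lambda}\,\mathcal K(q),\qquad\int_{-1/q}^{-q}\frac{dz}{\sqrt{|p|}}=2\sqrt{\frac q\lambda}\,\mathcal K\big(\sqrt{1-q^2}\big).$$

The integral $\mathcal A$ is twice the area of this rectangle. Hence $2\pi^2/\mathcal A=\kappa$, which proves Eq. (5).

### Escape probability

Here we derive Eq. (7). Let $\psi_i$ be the real normalized eigenvectors of the matrix (2), and let $\Pi$ project onto $n\ge n_2$. We must bound the norm of

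$$\Pi e^{-i\hat Ht}|0\rangle=\sum_ie^{-iE_it}\,\psi_i(0)\,\Pi\psi_i.\tag{S6}$$

Let $H_B$ be the restriction of $\hat H$ to an interval $B$. Suppose that $E-\epsilon_n$ has constant sign on $B$, with $|E-\epsilon_n|\ge v_ne^{-s}+v_{n+1}e^s$. The ratios of successive principal minors of $\pm(E-H_B)$ obey $x_n=|E-\epsilon_n|-v_n^2/x_{n-1}$, with the last term absent on the first site. By induction, $x_n\ge v_{n+1}e^s$, so

$$|\det(E-H_B)|\ge e^{s|B|}\prod_{n\in B}v_{n+1}.\tag{S7}$$

For $E_i<E_*$, the three-term recurrence and Eq. (S7) give

$$|\psi_i(n_0)|=|\psi_i(0)|\,\frac{|\det(E_i-H_{[0,n_0)})|}{v_1\cdots v_{n_0}}\ge e^{sn_0}|\psi_i(0)|.$$

Since $\sum_i\psi_i(n_0)^2=1$, these levels contribute a vector of norm at most $e^{-sn_0}$ to Eq. (S6).

For an eigenvector $\psi$ with $E\ge E_*$, we cut the state at the barrier, as is customary for multiple wells [14]. Let $B=\{n_1+1,\dots,n_2-1\}$ and $G=(E-H_B)^{-1}$. On $B$ we have

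$$\psi=v_{n_1+1}\psi(n_1)\,G|n_1+1\rangle+v_{n_2}\psi(n_2)\,G|n_2-1\rangle.$$

Define $\phi$ to equal $\psi$ for $n\le n_1$, the first of these two terms on $B$, and zero for $n\ge n_2$. Then

$$(\hat H-E)\phi=T\big[\psi(n_1)|n_2\rangle-\psi(n_2)|n_1\rangle\big],\qquad T=\frac{v_{n_1+1}\cdots v_{n_2}}{\det(E-H_B)}.$$

Write $\phi=\gamma\psi+\xi$ with $\xi\perp\psi$. Equation (5) implies $\|\xi\|\le|T|/(\kappa\|\nu\|)$. From $\phi(0)=\psi(0)$ and $\Pi\phi=0$, we get

$$\psi(0)\,\Pi\psi=\xi(0)\,\Pi\psi-\psi(0)\,\Pi\xi.$$

By the Cauchy–Schwarz inequality, the norm of the right-hand side is at most $\|\xi\|$. Bounding $T$ with Eq. (S7) gives

$$\|\psi(0)\,\Pi\psi\|\le\frac{v_{n_1+1}}{\kappa\|\nu\|}\,e^{-s'(n_2-n_1-1)}.\tag{S8}$$

Summing over at most $N+1$ levels proves Eq. (7).

### Resonant tunneling

For integer $\nu$, the function

$$w=z^J(z+q)^{-J-\nu-1}(1+qz)^{\nu-N-K-1}$$

is rational and satisfies $(pw)'=rw$. Equation (S2) becomes $(pwW)'=(E-\tilde E)\,w\psi\tilde\psi$. Any two distinct eigenpolynomials therefore obey

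$$\oint_{|z|=1}w\,\psi\tilde\psi\,dz=0.\tag{S9}$$

Fix $\nu\in\{1,\dots,N\}$, $\chi$ and the atom numbers, and let $\lambda\to0$. Then $\hat H\to\chi\,\hat n(\hat n-\nu)$, whose kernel is spanned by $|0\rangle$ and $|\nu\rangle$. Along subsequences, two eigenvectors converge to

$$\cos\theta\,|0\rangle+\sin\theta\,|\nu\rangle\qquad\text{and}\qquad-\sin\theta\,|0\rangle+\cos\theta\,|\nu\rangle.$$

Since $w\to z^{-\nu-1}$ uniformly on the unit circle, Eq. (S9) forces $\cos^2\theta=\sin^2\theta$. At $t=\pi/|E-\tilde E|$, the probability of $|\nu\rangle$ thus tends to one.

### Late-time distributions

In this section, we prove statements (i)–(iii).

*Zeros of the potential.* Write $Q=\eta^2(F_+-\delta)(F_--\delta)$ with $F_\pm=\chi\eta\pm2v/\eta$. The polynomial $Q/\eta$ is cubic and does not vanish at $\eta=0$.

The function $(v/\eta)^2=\lambda^2(1-\eta)(k-\eta)(1+j/\eta)$ decreases on $(0,1]$. Hence $F_-$ rises from $-\infty$ to $\chi$ with positive slope, and it contributes one simple zero $\eta_3$ for each $\delta<\chi$.

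The function $F_+$ diverges at $0$, equals $\chi$ at $1$, and has minimum $\delta_c$. Counting the zeros of the cubic, $F_+$ contributes no zero for $\delta<\delta_c$, an exactly double zero $\eta_c$ for $\delta=\delta_c$, and two simple zeros for $\delta_c<\delta<\chi$. These lie below $\eta_3$ because $F_-<F_+$.

*An identity for eigenstates.* For an eigenvector $\psi$ of energy $E=N^2\mathcal E$, put $\sigma_n=v_n\psi_{n-1}\psi_n$. Multiply the eigenvalue equation by $\psi_n$, and separately by $v_{n+1}\psi_{n+1}-v_n\psi_{n-1}$. This gives

$$\sigma_n+\sigma_{n+1}=(E-\epsilon_n)\psi_n^2,\tag{S10}$$

$$(E-\epsilon_n)(\sigma_{n+1}-\sigma_n)=v_{n+1}^2\psi_{n+1}^2-v_n^2\psi_{n-1}^2.\tag{S11}$$

We sum Eq. (S11) against $g(n/N)$ for a smooth function $g$, and sum by parts. Below, $\epsilon(\eta)$ is evaluated with $\delta=D/N$, and $\langle\cdot\rangle$ denotes the average with weights $\psi_n^2$. Using Eq. (S10) and $\sum_n|\sigma_n|=O(N^2)$, the two sides become

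$$-\tfrac12N^3\big\langle(\mathcal E-\epsilon)\,[g(\mathcal E-\epsilon)]'\big\rangle\qquad\text{and}\qquad-N^3\big\langle2v^2g'+(v^2)'g\big\rangle,$$

each with an error $O(N^2\|g\|_{C^2})$. With $Q_{\mathcal E}=(\mathcal E-\epsilon)^2-4v^2$, it follows that

$$\big\langle Q_{\mathcal E}\,g'+\tfrac12Q_{\mathcal E}'\,g\big\rangle=O\big(\|g\|_{C^2}/N\big),\tag{S12}$$

uniformly in the level.

*Limit distributions.* The spectrum is simple, so $\bar P(n)=\sum_i\psi_i(0)^2\psi_i(n)^2$. Moreover, $\sum_i\psi_i(0)^2E_i^2=v_1^2=O(N^3)$, so the weights concentrate at $\mathcal E=0$.

Let $\mu$ be any weak limit point of $\bar P$, or of the distributions of eigenstates with $\mathcal E\to0$. Equation (S12) gives

$$\int\big(Qg'+\tfrac12Q'g\big)\,d\mu=0.\tag{S13}$$

Equation (S10) and $|\sigma_n|\le v_n(\psi_{n-1}^2+\psi_n^2)/2$ give $\int g\,(|\epsilon|-2v)\,d\mu\le0$ for every continuous $g\ge0$. Thus $\mu$ is supported where $Q\le0$.

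On an interval with $Q<0$, insert $g=G/\sqrt{-Q}$ with $G$ compactly supported. Then $\int\sqrt{-Q}\,G'\,d\mu=0$, so $\mu$ has a density proportional to $1/\sqrt{-Q}$ there. Near a simple zero of $Q$, this density satisfies Eq. (S13) by itself, which excludes a point mass at that zero.

For $\delta<\delta_c$ there is only one allowed interval, which proves (iii). For $\delta=\delta_c$, the density is not integrable on either side of the double zero. Therefore $\mu$ is the point mass at $\eta_c$.

*Metastable regime.* We may take $\eta'<\eta_2$. Choose $\eta''\in(\eta_1,\eta')$. On $[\eta'',\eta']$ we have $\epsilon+2v<0$, so we can fix $\mathcal E_*<0$ above its maximum there.

For large $N$, the second line of Eq. (6) then holds with $E_*=N^2\mathcal E_*$, $n_1=\lceil N\eta''\rceil$, $n_2=\lceil N\eta'\rceil$ and a small fixed $s'$. The first line holds with $s=1$ and $n_0$ a small fixed fraction of $N$, because $\epsilon$ and $v$ vanish at $\eta=0$. Equation (7) now gives Eq. (10). If $\ln\|\nu\|=o(N)$, then $\mu$ has no mass on $[\eta_2,\eta_3]$, which completes (i).

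*Instability range.* The $m$th moment of $\hat H/v_1$ in $|0\rangle$ involves only $n\le m$. For such $n$, we have $v_n/v_1\to\sqrt n$ and $\epsilon_n/v_1\to0$. The moments thus converge to those of $\hat b+\hat b^\dagger$ in the oscillator vacuum, and $E/v_1$ is asymptotically standard normal.

Near $\eta_c$, the function $\epsilon+2v=\eta\,(F_+-D/N)$ has a nondegenerate minimum. It lies at $\eta_s=\eta_c+O(N^{-1/2})$ and has the value $[-yv_1+O(N)]/N^2$, where $v_1\asymp N^{3/2}$. Fix a small $\theta>0$ and a large $M$.

First consider $E\ge E_*=(-y+\theta)v_1$. Take $n_1=\lfloor N\eta_c-N^{0.7}\rfloor$, $n_2=\lceil N\eta_c\rceil$ and $s'=N^{-0.3}$. Between $n_1$ and $n_2$,

$$\epsilon_n+v_ne^{-s'}+v_{n+1}e^{s'}=-yv_1+O(N^{1.4})<E_*.$$

By Eq. (S8), the total contribution of these levels to Eq. (S6), and to $\bar P(\eta\ge\eta_c)$, tends to zero. The remaining levels have weight $\Phi(-y+\theta)+o(1)$. Letting $\theta\to0$ proves the first part of Eq. (11).

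Now consider any sequence of levels with $-Mv_1\le E\le(-y-\theta)v_1$. On a small fixed neighborhood $I$ of $\eta_c$, we have $-Q_{\mathcal E}\asymp(\eta-\eta_s)^2+N^{-1/2}$. The variable

$$\tau(\eta)=\int_{\eta_c}^\eta\frac{d\eta'}{\sqrt{-Q_{\mathcal E}(\eta')}}$$

maps $I$ onto $[-T_-,T_+]$. Both $T_\pm$ equal $(1+o(1))\ln N/(4\Lambda)$, where $\Lambda^2=-Q''(\eta_c)/2$.

Choose a smooth function $b\ge0$, supported in $[-1,1]$, whose integer translates sum to one. For two translates supported inside $(-T_-,T_+)$, let $G$ be the compactly supported primitive of $b(\tau-m)-b(\tau-m')$. Set $g=G(\tau)/\sqrt{-Q_{\mathcal E}}$. Then

$$Q_{\mathcal E}\,g'+\tfrac12Q_{\mathcal E}'\,g=-G'(\tau),\qquad\|g\|_{C^2}=O(N^{3/4}).$$

The second estimate uses $|Q_{\mathcal E}'|\le C\sqrt{-Q_{\mathcal E}}$ on $I$. By Eq. (S12), all $O(\ln N)$ translates have the same expectation value up to $O(N^{-1/4})$.

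The region they do not cover stays a fixed distance from $\eta_c$, so its probability vanishes. Since $T_+/T_-\to1$, each such eigenstate has probability $\tfrac12+o(1)$ beyond $\eta_c$. Summing with the Gaussian weights and taking $\theta\to0$, $M\to\infty$ proves the second part of Eq. (11).

### Model parameters

We give energies in units of $2\pi\times1$ Hz. Reference [7] reports $\chi=0.00943$, $N=29000$, $K+J=376500$ and

$$\Delta=-73.81+0.00961\,(K-J)+2.108\times10^{-4}\,(K+J).$$

We use $\lambda=1.8\times10^{-5}$. The exponent is printed as $+5$ in its final parameter list, evidently a misprint, since its preliminary fit gives $2.038\times10^{-5}$. With $K=\bar\eta_{\rm Na}(K+J)$, these values yield

$$D=135.54\,\big(\tfrac12-\bar\eta_{\rm Na}\big)-5.56,\qquad \kappa=1.9\times10^{-3}.$$

At $\bar\eta_{\rm Na}=0.19$ we find $D\approx36.5$, while Eq. (9) gives $N\delta_c\approx36.6$ at $N\eta_c\approx1350$. This locates the transition.

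At $\bar\eta_{\rm Na}=0.15$ we have $K=56475$, $J=320025$, $D=41.88$ and $\nu\approx4.4\times10^3$, so Eq. (4) holds. Because $J\ge K$, we also have $v_n\le\lambda\sqrt{NK(J+1)\,n}\le413\sqrt n$. We choose $E_*=-7000$ and check Eq. (6).

For $n_0=20$ and $s=1$, the left side of the first line exceeds $6200$, while the right side is below $5710$.

For $n_1=1300$, $n_2=2000$ and $s'=0.3$, the second line follows if

$$41.88\,n-0.00943\,n^2-7000-863.5\sqrt{n+1}\ \ge\ 0.$$

This function is concave on $[1300,2000]$ and exceeds $300$ at both ends. Equation (7) therefore gives

$$\sup_t\sqrt{P_t(n\ge2000)}\le e^{-20}+10^{-79}/\|\nu\|,$$

which implies Eq. (12).
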